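\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\supp}{supp}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\compl}{\stackrel{c}{\hookrightarrow}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innerthm}{Theorem}
\newenvironment{reptheorem}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
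\newtheorem{innerlem}{Lemma}
\newenvironment{replemma}[1]{\renewcommand\theinnerlem{#1}\innerlem}{\endinnerlem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\begin{document}

\title{A Milutin theorem for uniformly continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U(M)$ be the Banach space of bounded uniformly continuous functions on a metric space $M$. We classify the spaces $U(X)$ up to isomorphism when $X$ is a Banach space: there is one class for finite dimension, and one for each density in infinite dimension. More generally, $U(M)$ is complemented in $U(\ell_2)$ for every separable $M$, and the two are isomorphic as soon as $M$ contains the Hamming cubes equi-uniformly.
\end{abstract}

\maketitle

\section{Introduction}

Given a metric space $(M,d)$, let $U(M)$ be the Banach space of all bounded uniformly continuous functions $f:M\to\RR$ with the supremum norm. It is the space of continuous functions on the Samuel compactification of $M$, and it is non-separable unless $M$ is totally bounded. A uniform homeomorphism between $M$ and $N$ induces a linear isometry between $U(M)$ and $U(N)$. Background on uniform homeomorphisms and embeddings can be found in \cite{BL}.

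We are concerned with the isomorphism problem for these spaces: when is $U(M)$ linearly isomorphic to $U(N)$? For compact metric spaces this problem goes back to Banach, and it has been solved completely. Bessaga and Pe\l czy\'nski \cite{BP} settled the countable case, and Milutin \cite{Milutin} proved that all uncountable compact metric spaces give the same Banach space. In particular, $U(B_X)$ is isomorphic to $C[0,1]$ whenever $B_X$ is the unit ball of a non-zero finite-dimensional space $X$.

The basic non-compact case is that of infinite-dimensional Banach spaces and their balls. Their uniform structures are very diverse. The spaces $\ell_p$, $1\leq p<\infty$, are pairwise not uniformly homeomorphic, and $B_{c_0}$ does not even embed uniformly into $\ell_2$ (see \cite[Chapters 8 and 10]{BL}). Isomorphism theorems beyond the compact setting are available for bounded continuous functions, due to Etcheberry \cite{Etcheberry}, and for Lipschitz functions \cite{Kaufmann,CCD,Aliaga}. We know of no earlier treatment of the uniformly continuous case, and it appears to have been unknown whether $U(B_{\ell_2})$ is isomorphic to $U(B_{c_0})$, or to $U(\ell_2)$. Here we solve the problem for all Banach spaces.

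\begin{reptheorem}{\ref{th:banach}}
Let $X$ and $Y$ be non-zero Banach spaces. Then $U(X)$ and $U(Y)$ are isomorphic if and only if $X$ and $Y$ are both finite-dimensional, or both infinite-dimensional and of the same density. The same holds for $U(B_X)$ and $U(B_Y)$.
\end{reptheorem}

The positive part of this statement does not need a linear structure. In Milutin's theorem, a compact metric space yields $C[0,1]$ as soon as it contains a Cantor set. It turns out that the Hamming cubes play the same role among all separable metric spaces.

\begin{reptheorem}{\ref{th:separable}}
Let $M$ be a separable metric space. Then $U(M)$ is isometric to a $1$-complemented subspace of $U(\ell_2)$. If the normalized Hamming cubes embed equi-uniformly into $M$, then $U(M)$ is isomorphic to $U(\ell_2)$.
\end{reptheorem}

As in the compact case \cite{Milutin,Pelczynski}, we lift functions to an auxiliary space and recover them by averaging over fibres. However, Milutin's auxiliary space is zero-dimensional, and we will see that no ultrametric space can serve for $\ell_2$. We use graphs instead. The main steps are these:
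\begin{itemize}
\item A finite subset of $M$, viewed as a complete graph, has a finite cover of large girth that embeds into a Hamming cube (Proposition \ref{pr:cover}).
\item A graph of large girth is locally a tree. Hence functions on it extend linearly to a neighbourhood of fixed width in any ambient space (Lemma \ref{lm:extension}).
\item We place the covers of all finite subsets in separated cubes. Averaging over fibres and passing to a limit along an ultrafilter produces a complemented copy of $U(M)$ (Proposition \ref{pr:complemented}).
\item Since $M$ was arbitrary, Pe\l czy\'nski's decomposition method applies.
\end{itemize}
The covers in the first step are the homology covers of Arzhantseva, Guentner and \v Spakula \cite{AGS}, also used by Ostrovskii \cite{Ostrovskii}. Averaging over fibres in a cube is related to the embeddings of Khot and Naor \cite{KN} into transportation cost spaces. The device of recovering a function space from separated approximating pieces through an ultrafilter limit was used for Lipschitz spaces by Candido, C\'uth and Doucha \cite{CCD} and by Aliaga \cite{Aliaga}.

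For the negative part of Theorem \ref{th:banach}, we show that the isomorphism class of $U(M)$ determines whether $M$ has $\ell_1$-continuous partitions of unity (Theorem \ref{th:l1}). Zahradn\'ik \cite{Zahradnik} proved that infinite-dimensional normed spaces do not have them.

Section \ref{sec:covers} contains the metric constructions. In Section \ref{sec:main} we prove the isomorphism theorem for metric spaces (Section \ref{sec:metric}), the result on partitions of unity (Section \ref{sec:l1}), and the classification for Banach spaces (Section \ref{sec:banach}). Section \ref{sec:questions} describes what remains open. A routine finite-dimensional argument is left to an Appendix.

\subsection*{Notation}

Metric spaces are non-empty and Banach spaces are real. We write $B(x,r)$ for a closed ball and $\dens M$ for the least cardinality of a dense subset of $M$. The letter $\kappa$ always denotes an infinite cardinal. A \emph{uniform embedding} is an injective map which is uniformly continuous together with its inverse. A family of embeddings is \emph{equi-uniform} if the maps and their inverses share a modulus of uniform continuity.

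For Banach spaces, $E\sim Z$ means that they are isomorphic, and $E\compl Z$ means that $E$ is isomorphic to a complemented subspace of $Z$. The latter holds exactly when there are operators $A:E\to Z$ and $B:Z\to E$ with $BA=I$. We use Pe\l czy\'nski's method \cite[Theorem 2.2.3]{AK} in this form: if $c_0(E)\compl Z\compl E$, then $Z\sim c_0(E)$.

Two elementary facts will be used freely. First, the bounded Lipschitz functions are dense in $U(M)$, since $\inf_y\set{f(y)+k\,d(\cdot,y)}$ tends uniformly to $f$ as $k\to\infty$. Second, $U(K\times M)=C(K,U(M))$ for every compact metric space $K$.

\section{Hamming cubes and covers of graphs}
\label{sec:covers}

The normalized Hamming cube is the set $Q_n=\set{-1,1}^n$ with the metric $\rho(a,b)=\frac1n\abs{\set{i:a_i\neq b_i}}$. In order to treat all densities at once, we need many cubes that stay away from each other.

\begin{definition}
Let $\QQ_\kappa$ be the disjoint union of $\kappa$ copies of $Q_n$ for each $n\in\NN$, where $\rho(a,b)=1$ if $a$ and $b$ lie in different copies. A metric space $N$ is \emph{$\kappa$-rich} if $\QQ_\kappa$ embeds uniformly into $N$.
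\end{definition}

In the countable case the separation is automatic, and Banach spaces are as rich as their density allows.

\begin{lemma}
\label{lm:rich}
\leavevmode
\begin{enumerate}
\item[(a)] If the cubes $Q_n$, $n\in\NN$, embed equi-uniformly into $N$, then $N$ is $\aleph_0$-rich.
\item[(b)] If $Y$ is an infinite-dimensional Banach space of density $\kappa$, then every ball and every sphere of positive radius in $Y$ is $\kappa$-rich.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $j_n:Q_n\to N$ be the embeddings. Choose $r>0$ such that $\rho(a,b)\geq\frac14$ implies $d(j_na,j_nb)\geq 2r$ for all $n$. Let $S\subset N$ be finite, let $n\in\NN$, and let $m>\abs{S}$ be a power of $2$. Repeating coordinates gives an isometric embedding $a\mapsto\bar a$ of $Q_n$ into $Q_{nm}$. The Walsh functions give points $b_1,\ldots,b_m\in Q_{nm}$ at mutual distance $\frac12$. The $m$ maps
$$
Q_n\ni a\mapsto j_{2nm}(\bar a,b_i)
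$$
have images at mutual distance at least $2r$, so one of these images is at distance at least $r$ from $S$. Since $a\mapsto(\bar a,b_i)$ multiplies distances by $\frac12$, all maps obtained in this way form an equi-uniform family. We can therefore place the cubes of $\QQ_{\aleph_0}$ in $N$ one at a time, each at distance at least $r$ from the previous ones.

(b) Let $(y_i)$ be a maximal $\frac12$-separated subset of the unit sphere of $Y$. Its span is dense by Riesz's lemma, so it has cardinality $\kappa$. By Dvoretzky's theorem there are linear maps $T_n:\ell_2^n\to Y$ with $\frac1{16}\norm{u}\leq\norm{T_nu}\leq\frac18\norm{u}$. Assign a different index $i$ to each cube $Q_n$ of $\QQ_\kappa$, and send its points $a$ to $y_i+T_n(a/\sqrt n)$. Distances within a cube become comparable to $\sqrt\rho$, and different cubes end up at distance at least $\frac14$. Thus $2B_Y$ is $\kappa$-rich, and so is every ball.

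For spheres, take $y\in Y$ and $y^*\in Y^*$ with $\norm{y}=\norm{y^*}=y^*(y)=1$. The map $x\mapsto(y+x)/\norm{y+x}$ is a bi-Lipschitz embedding of the unit ball of $\ker y^*$ into the unit sphere of $Y$, with inverse $s\mapsto s/y^*(s)-y$.
\end{proof}

By a \emph{graph} we mean a finite connected simple graph $\Gamma$ whose edges $e$ have lengths $\ell_e>0$. We regard each edge as a segment of that length, so that $\Gamma$ is a compact geodesic space with metric $d_\Gamma$. Its vertex set is $V(\Gamma)$. Its \emph{girth} is the least length of a cycle, or $\infty$ if there is none. A surjection $p:V(\Gamma')\to V(\Gamma)$ is a \emph{covering} if it maps the neighbours of each vertex $v$ bijectively onto those of $p(v)$ and preserves the lengths of the edges. A composition of coverings is a covering.

\begin{proposition}
\label{pr:cover}
For every finite metric space $F$ there are a graph $\Gamma$ of girth greater than $4$, a surjection $p:V(\Gamma)\to F$ and an injection $\sigma$ of $V(\Gamma)$ into some cube $Q_n$ such that:
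\begin{enumerate}
\item[(a)] every edge $vw$ of $\Gamma$ has length at least $d(pv,pw)$;
\item[(b)] for all $x,y\in F$ there is a bijection $\tau:p^{-1}(x)\to p^{-1}(y)$ with $d_\Gamma(v,\tau v)\leq 2d(x,y)$ for all $v$;
\item[(c)] $\rho(\sigma v,\sigma w)\leq\frac12 d_\Gamma(v,w)$ for all vertices $v,w$;
\item[(d)] $d_\Gamma(v,w)\leq 4\rho(\sigma v,\sigma w)$ whenever $\rho(\sigma v,\sigma w)\leq\frac14$.
\end{enumerate}
\end{proposition}

The proof uses the mod $2$ homology cover of a graph $G$, which we now recall. Identify sets of edges of $G$ with chains modulo $2$, so that $c+c'$ is the symmetric difference and $\partial c$ is the sum of the vertices of odd degree in $c$. Fix a vertex $v_0$. The vertices of $\widetilde G$ are the sets $c$ such that $\partial c=v_0+v$ for some vertex $v$. This vertex is unique and we denote it by $p(c)$. For each edge $e$ of $G$ at $p(c)$, we join $c$ to $c+e$ by an edge of length $\ell_e$.

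Each such $c$ is the sum of a path starting at $v_0$ and some cycles. As $G$ is connected, $c$ is then the set of edges used an odd number of times by some walk starting at $v_0$. So $\widetilde G$ is connected, and $p$ is a covering. Put
$$
W(c,c')=\sum_{e\in c+c'}\ell_e .
$$
The next lemma is a weighted form of facts from \cite{AGS}.

\begin{lemma}
\label{lm:homology}
If $G$ has girth $g$, then $\widetilde G$ has girth at least $2g$. Moreover $W(c,c')\leq d_{\widetilde G}(c,c')$, with equality whenever $W(c,c')<g$.
\end{lemma}

\begin{proof}
A cycle of $\widetilde G$ projects to a closed walk in $G$ which never backtracks and uses every edge an even number of times. A closed walk without backtracking cannot stay in a forest. So it uses all the edges of some cycle of $G$, each at least twice, and its length is at least $2g$.

The projection of a path from $c$ to $c'$ uses every edge of $c+c'$, which gives the inequality. If $0<W(c,c')<g$, then $c+c'$ is a non-empty forest with boundary $p(c)+p(c')$. It has at most two leaves, hence it is a path from $p(c)$ to $p(c')$. The lift of this path that starts at $c$ ends at $c'$ and has length $W(c,c')$.
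\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:cover}]
Consider the complete graph on $F$. Give the edge $xy$ a length $\ell$ such that $d(x,y)\leq\ell\leq 2d(x,y)$ and $\exp(-\ell)$ is rational. By repeated use of Lemma \ref{lm:homology}, this graph is covered by a graph $G$ of girth greater than $2$. Let $\Gamma=\widetilde G$, which has girth greater than $4$, and let $p:V(\Gamma)\to F$ be the composite covering. Then (a) is clear. For $x\neq y$, the edges lying over $xy$ form a perfect matching between $p^{-1}(x)$ and $p^{-1}(y)$, which gives (b).

Let $(\xi_e)$ be independent random signs, indexed by the edges of $G$, with $\mathbb E\,\xi_e=\exp(-\ell_e)$. Their joint probabilities are rational, so they can be defined on $\set{1,\ldots,n}$ with the uniform measure, for some $n$. Then $\sigma(c)=\prod_{e\in c}\xi_e$ is an element of $Q_n$, and
$$
\rho(\sigma c,\sigma c')=\frac12\Big(1-\mathbb E\prod_{e\in c+c'}\xi_e\Big)=\frac12\big(1-\exp(-W(c,c'))\big).
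$$
Hence $\sigma$ is injective, and (c) follows from $W\leq d_\Gamma$. If the left-hand side is at most $\frac14$, then $W(c,c')\leq\log 2<2$, so $W(c,c')=d_\Gamma(c,c')$ by Lemma \ref{lm:homology}. Since $t\leq 2(1-\exp(-t))$ for $0\leq t\leq\log 2$, we obtain (d).
\end{proof}

Large girth is needed for the following local version of the well-known extension property of metric trees.

\begin{lemma}
\label{lm:extension}
Let $\Gamma$ be a graph of girth greater than $4$ and let $S$ be a non-empty finite subset of a metric space $N$. Suppose that $h:S\to\Gamma$ satisfies $d_\Gamma(hs,ht)\leq d(s,t)$ whenever $d(s,t)\leq 1$. Put $r=\frac1{16}$. Then $h$ extends to a map $\pi:\set{z\in N:d(z,S)<r}\to\Gamma$ such that $d_\Gamma(\pi z,\pi z')\leq 2d(z,z')$ whenever $d(z,z')\leq r$.
\end{lemma}

\begin{proof}
Every ball of radius $1$ in $\Gamma$ is a metric tree in the induced metric. Indeed, a geodesic triangle formed by the centre and two points of the ball has perimeter at most $4$, so it is a tripod and lies in the ball. Also, the ball contains no cycle, because the farthest point of such a cycle would be joined to the centre by two different geodesics.

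For $z\in N$ with $d(z,S)<r$, let $S_z=S\cap B(z,\frac12)$ and
$$
\Psi_z(u)=\max_{s\in S_z}\big(d_\Gamma(u,hs)-2d(z,s)\big),\qquad u\in\Gamma .
$$
Let $\pi z$ be a point where $\Psi_z$ attains its minimum. Take any $s_0\in S$ with $t:=d(z,s_0)\leq 2r$. For $s\in S_z$ we have $d_\Gamma(hs,hs_0)\leq d(z,s)+t\leq1$, and therefore, for all $u\in\Gamma$,
\begin{equation}
\label{eq:terms}
d_\Gamma(u,hs)-2d(z,s)\leq d_\Gamma(u,hs_0)+t-d(z,s),
\qquad
\Psi_z(u)\geq d_\Gamma(u,hs_0)-2t .
\end{equation}
It follows that the maximum in $\Psi_z(u)$ can only be attained at points $s$ with $d(z,s)\leq 3t$. It also follows that $\Psi_z(hs_0)\leq t$, whence $d_\Gamma(\pi z,hs_0)\leq 3t$. In particular, $\pi$ extends $h$.

The tree $T=B(hs_0,1)$ contains $\pi z$ and $h(S_z)$. We claim that
\begin{equation}
\label{eq:growth}
\Psi_z(u)\geq\Psi_z(\pi z)+d_\Gamma(u,\pi z)\qquad\text{for all }u\in T.
\end{equation}
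Let $u\neq\pi z$. For some $s$ attaining the maximum in $\Psi_z(\pi z)$, the segments $[\pi z,hs]$ and $[\pi z,u]$ of $T$ meet only at $\pi z$. Otherwise, a small move from $\pi z$ towards $u$ would decrease $\Psi_z$. For this $s$ we have $d_\Gamma(u,hs)=d_\Gamma(u,\pi z)+d_\Gamma(\pi z,hs)$, which proves \eqref{eq:growth}.

Now let $z,z'$ be points of the domain with $\delta:=d(z,z')\leq r$, and choose $s_0\in S$ within distance $2r$ of both. If $s$ attains the maximum in $\Psi_z(u)$, then $d(z',s)\leq 7r<\frac12$, so $\Psi_z(u)\leq\Psi_{z'}(u)+2\delta$. By symmetry, $\abs{\Psi_z-\Psi_{z'}}\leq 2\delta$. Applying \eqref{eq:growth} to both $z$ and $z'$, we get
$$
2d_\Gamma(\pi z,\pi z')\leq\Psi_z(\pi z')-\Psi_z(\pi z)+\Psi_{z'}(\pi z)-\Psi_{z'}(\pi z')\leq 4\delta ,
$$
as required.
\end{proof}

\section{Proof of the main results}
\label{sec:main}

\subsection{The metric space case}
\label{sec:metric}

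We first convert the constructions of Section \ref{sec:covers} into operators. Nothing is assumed about $M$ below except for its density.

\begin{proposition}
\label{pr:complemented}
Let $N$ be a $\kappa$-rich metric space and let $M$ be a metric space with $\dens M\leq\kappa$. Then $U(M)$ is isometric to a $1$-complemented subspace of $U(N)$.
\end{proposition}

\begin{proof}
We will construct contractions $A:U(M)\to U(N)$ and $B:U(N)\to U(M)$ with $BA=I$.

Regard $\QQ_\kappa$ as a subset of $N$ on which the metric $d$ of $N$ is uniformly equivalent to $\rho$. Since $\rho$ is bounded, there is a concave non-decreasing function $\omega$ with $\omega(0)=\omega(0+)=0$ such that $\rho\leq\omega\circ d$ on $\QQ_\kappa$. Replacing $d$ by the uniformly equivalent metric $d+4\,\omega\circ d$ does not change $U(N)$. So we may assume that
\begin{equation}
\label{eq:dominates}
d\geq 4\rho\quad\text{on }\QQ_\kappa .
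\end{equation}

Let $D\subset M$ be dense with $\abs D\leq\kappa$, and let $\mathcal I$ be the family of its non-empty finite subsets. For $F\in\mathcal I$, take $\Gamma_F$, $p_F$ and $\sigma_F$ from Proposition \ref{pr:cover}. As $\abs{\mathcal I}\leq\kappa$, we can let the maps $\sigma_F$ take values in pairwise different cubes of $\QQ_\kappa$. By \eqref{eq:dominates}, their images $S_F\subset N$ are at mutual distance at least $4$. By \eqref{eq:dominates} and Proposition \ref{pr:cover}(d), the map $\sigma_F^{-1}:S_F\to\Gamma_F$ satisfies the hypothesis of Lemma \ref{lm:extension}. Let $\pi_F$ be its extension to the set $N_F=\set{z:d(z,S_F)<r}$, where $r=\frac1{16}$, and put
$$
\theta_F(z)=\max\set{0,1-2d(z,S_F)/r}.
$$

Given $f\in U(M)$, let $f_F:\Gamma_F\to\RR$ be equal to $f\circ p_F$ on the vertices and affine on each edge. Define
$$
Af(z)=\begin{cases}\theta_F(z)\,f_F(\pi_Fz)&\text{if }z\in N_F\text{ for some }F\in\mathcal I,\\ 0&\text{otherwise.}\end{cases}
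$$
Then $A$ is a linear contraction into $\ell_\infty(N)$. Suppose that $f$ is bounded and $L$-Lipschitz. By Proposition \ref{pr:cover}(a), every $f_F$ is $L$-Lipschitz. If $d(z,z')\leq r/2$, then either $Af$ vanishes at both points or both lie in the same $N_F$. In either case
$$
\abs{Af(z)-Af(z')}\leq\big(2L+2\norm f/r\big)\,d(z,z').
$$
Thus $Af\in U(N)$. By density, $A$ maps all of $U(M)$ into $U(N)$.

Next, choose an ultrafilter $\mathcal U$ on $\mathcal I$ that contains $\set{F:x\in F}$ for every $x\in D$. For $g\in U(N)$ and $x\in D$ put
$$
Bg(x)=\lim_{F,\,\mathcal U}\ \frac1{\abs{p_F^{-1}(x)}}\sum_{v\in p_F^{-1}(x)}g(\sigma_Fv).
$$
By Proposition \ref{pr:cover}(b) and (c), for all $x,y\in D$ we have
$$
\abs{Bg(x)-Bg(y)}\leq\sup\set{\abs{g(a)-g(b)}:a,b\in\QQ_\kappa,\ \rho(a,b)\leq d(x,y)}.
$$
Hence $Bg$ is uniformly continuous on $D$ and extends uniquely to an element of $U(M)$. This defines a linear contraction $B$.

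Finally, $Af(\sigma_Fv)=f(p_Fv)$ for every vertex $v$ of $\Gamma_F$. So $BAf=f$ on $D$, and therefore on $M$.
\end{proof}

The isomorphism theorem now follows by decomposition.

\begin{theorem}
\label{th:main}
If $N$ is a $\kappa$-rich metric space of density $\kappa$, then $U(N)\sim U(\ell_2(\kappa))$.
\end{theorem}

\begin{proof}
Let $E=U(\QQ_\kappa)$ and let $K$ be a convergent sequence together with its limit. Then $c_0(E)$ is complemented in $C(K,E)=U(K\times\QQ_\kappa)$. Two applications of Proposition \ref{pr:complemented} give
$$
c_0(E)\compl U(K\times\QQ_\kappa)\compl U(N)\compl E .
$$
Thus $U(N)\sim c_0(E)$. By Lemma \ref{lm:rich}(b), this also applies to $\ell_2(\kappa)$ in place of $N$.
\end{proof}

For $\kappa=\aleph_0$, Lemma \ref{lm:rich}, Proposition \ref{pr:complemented} and Theorem \ref{th:main} together give the statement announced in the Introduction.

\begin{theorem}
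\label{th:separable}
Let $M$ be a separable metric space. Then $U(M)$ is isometric to a $1$-complemented subspace of $U(\ell_2)$. If the normalized Hamming cubes embed equi-uniformly into $M$, then $U(M)$ is isomorphic to $U(\ell_2)$.
\end{theorem}

This covers, for instance, the Urysohn space and the Lebesgue measure algebra, which contain all the cubes isometrically. By Lemma \ref{lm:rich}(b), Theorem \ref{th:main} also applies to subsets of Banach spaces with no regularity at all.

\begin{corollary}
\label{cr:subsets}
Let $X$ be an infinite-dimensional Banach space of density $\kappa$. If $M\subset X$ contains a ball or a sphere of positive radius, then $U(M)\sim U(X)\sim U(\ell_2(\kappa))$.
\end{corollary}

\subsection{Partitions of unity}
\label{sec:l1}

We now identify a feature of $M$ that the isomorphism class of $U(M)$ does retain.

\begin{definition}
A metric space $M$ has \emph{property $(\ell_1)$} if for every $\ep>0$ there is a uniformly continuous map $x\mapsto p_x$ from $M$ into $\ell_1(M)$ such that each $p_x$ is a probability vector supported in $B(x,\ep)$.
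\end{definition}

\noindent The functions $x\mapsto p_x(z)$, $z\in M$, then form an $\ell_1$-continuous partition of unity, as studied in \cite{Zahradnik}.

\begin{theorem}
\label{th:l1}
For a metric space $M$, the following are equivalent:
\begin{enumerate}
\item[(i)] $M$ has property $(\ell_1)$;
\item[(ii)] $U(M)\compl U(Z)$ for some ultrametric space $Z$;
\item[(iii)] there is a sequence $(T_n)$ of operators on $U(M)$, each factoring through some space $\ell_\infty(I)$, such that $T_nf\to f$ in norm for every $f\in U(M)$.
\end{enumerate}
In particular, if $U(M)\compl U(N)$ and $N$ has property $(\ell_1)$, then so does $M$.
\end{theorem}

We need three classical results.
\begin{itemize}
\item Phillips's lemma \cite[Chapter VII]{Diestel}: if $(\phi_n)$ is weak$^*$ null in $\ell_\infty^*$, then $\sum_k\abs{\phi_n(e_k)}\to0$.
\item The Grothendieck and Dunford--Pettis properties of $\ell_\infty(I)$ \cite{Grothendieck}. Together they show that $\phi_k(u_k)\to0$ whenever $(u_k)$ is weakly null in $\ell_\infty(I)$ and $(\phi_k)$ is weak$^*$ null in its dual.
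\item Minty's theorem \cite{Minty}: a $\frac12$-H\"older map from a subset of any metric space into a Hilbert space extends to the whole metric space with the same constant.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:l1}]
(i)$\Rightarrow$(ii): Let $p^n$ be a map as in the definition, for $\ep=2^{-n}$. Let $Z$ be the set of sequences $z=(z_n)$ in $M$ for which there is a point $q(z)\in M$ with $d(z_n,q(z))\leq2^{-n}$ for all $n$. Declare two sequences to be at distance $2^{-k}$ if they first differ at index $k$. Then $Z$ is ultrametric and $q:Z\to M$ is uniformly continuous.

For $g\in U(Z)$, let $Bg(x)$ be the integral of $g$ against the product measure $\bigotimes_np^n_x$ on $\prod_n\supp p_x^n\subset q^{-1}(x)$. If $g$ depends only on the first $k$ coordinates, then
$$
\abs{Bg(x)-Bg(y)}\leq\norm g\sum_{n\leq k}\norm{p_x^n-p_y^n}_1 .
$$
Such functions are dense in $U(Z)$, so $B$ maps $U(Z)$ into $U(M)$. Moreover $B(f\circ q)=f$ for all $f\in U(M)$.

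(ii)$\Rightarrow$(iii): The closed balls of radius $1/n$ partition $Z$. Pick a point in each of them, and let $P_ng$ take on each ball the value of $g$ at that point. Then $P_n$ factors through some $\ell_\infty(I)$ and $P_ng\to g$ for all $g\in U(Z)$. If $BA$ is a factorization of the identity of $U(M)$ through $U(Z)$, put $T_n=BP_nA$.

(iii)$\Rightarrow$(i): Fix $\ep>0$ and let $\chi_x=\max\set{0,1-d(x,\cdot)/\ep}$. Identify $U(M)$ with $C(K)$, where $K$ is the Samuel compactification of $M$, and identify its dual with the Radon measures on $K$.

\medskip
\textbf{Step 1.} \emph{There are $n\in\NN$ and a non-empty finite set $F\subset M$ such that $T_n\chi_x(x)\geq\frac12$ whenever $d(x,F)\geq3\ep$.}

Otherwise we can choose inductively a $3\ep$-separated sequence $(x_n)$ with $T_n\chi_{x_n}(x_n)<\frac12$. The functionals $\phi_n(f)=f(x_n)-T_nf(x_n)$ are weak$^*$ null, and $\phi_n(\chi_{x_n})>\frac12$. For $t\in\ell_\infty$, the pointwise sum $Jt=\sum_kt_k\chi_{x_k}$ is bounded and Lipschitz, so $J$ is an operator from $\ell_\infty$ to $U(M)$. The sequence $(J^*\phi_n)$ contradicts Phillips's lemma.

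From now on we write $T=T_n$ and $\nu_x=T^*\delta_x$, and we put $\eta=\frac1{32}$.

\medskip
\textbf{Step 2.} \emph{After enlarging the finite set $F$, there is $\delta>0$ such that $\norm{\chi_x(\nu_x-\nu_y)}\leq\eta$ whenever $d(x,F)\geq3\ep$ and $d(x,y)\leq\delta$.}

Otherwise there are a $3\ep$-separated sequence $(x_k)$, points $y_k$ with $d(x_k,y_k)\to0$, and functions $f_k=\chi_{x_k}g_k$ with $g_k\in U(M)$ and $\norm{g_k}\leq1$, such that
$$
Tf_k(x_k)-Tf_k(y_k)>\eta .
$$
The sequence $(f_k)$ is bounded and disjointly supported, hence weakly null. The sequence $(\delta_{x_k}-\delta_{y_k})$ is weak$^*$ null in $U(M)^*$. Since $T$ factors through $\ell_\infty(I)$, the left-hand side tends to $0$, a contradiction.

\medskip
\textbf{Step 3.} \emph{After decreasing $\delta$, we have $\delta\leq\ep$ and there are non-negative vectors $a_x\in\ell_1(M)$, supported in $B(x,5\ep)$, such that $\norm{a_x}_1\geq\frac12$ for all $x$ and $\norm{a_x-a_y}_1\leq2\eta$ whenever $d(x,y)\leq\delta$.}

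Let $\lambda_x=\chi_x\abs{\nu_x}$. If $d(x,F)\geq3\ep$ and $d(x,y)\leq\delta$, then Steps 1 and 2 give
$$
\norm{\lambda_x}\geq\tfrac12,\qquad\norm{\lambda_x-\lambda_y}\leq\eta+\norm T\delta/\ep .
$$
Well-order $M$. For $z\in M$ consider the open set $O_z=\set{\chi_z>0}\subset K$ and the Borel set $\Omega_z=O_z\setminus\bigcup_{y<z}O_y$. The map $R\lambda=(\lambda(\Omega_z))_{z\in M}$ is a contraction into $\ell_1(M)$. For $\lambda\geq0$ we have $\norm{R\lambda}_1=\lambda(\bigcup_zO_z)$; this follows by transfinite induction, using inner regularity at limit stages. In particular $\norm{R\lambda_x}_1=\norm{\lambda_x}$. Also, $R\lambda_x$ is supported in $B(x,2\ep)$, because $\chi_x\chi_z=0$ if $d(x,z)>2\ep$. Define
$$
a_x=\min\set{1,\Big(\frac{d(x,F)}\ep-3\Big)_+}R\lambda_x+\sum_{z\in F}\Big(5-\frac{d(x,z)}\ep\Big)_+e_z .
$$
This vector is supported in $B(x,5\ep)$. If $d(x,F)\geq4\ep$ then the first term has norm at least $\frac12$, and otherwise the sum has norm at least $1$. For $d(x,y)\leq\delta$ we have
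$$
\norm{a_x-a_y}_1\leq\eta+(2\norm T+\abs F)\delta/\ep ,
$$
which is at most $2\eta$ once $\delta$ is small enough.

\medskip
\textbf{Step 4.} It remains to achieve uniform continuity. Let $u_x=(a_x/\norm{a_x}_1)^{1/2}$, a non-negative unit vector of $\ell_2(M)$. We always have $\norm{u_x-u_y}_2^2\leq2$. If $d(x,y)\leq\delta$, then
$$
\norm{u_x-u_y}_2^2\leq\norm{\frac{a_x}{\norm{a_x}_1}-\frac{a_y}{\norm{a_y}_1}}_1\leq8\eta=\frac14 .
$$
Let $S$ be a maximal $\frac\delta8$-separated subset of $M$. Then $\norm{u_s-u_t}_2^2\leq2d(s,t)/\delta$ for all $s,t\in S$. By Minty's theorem, $u|_S$ extends to a map $\tilde u:M\to\ell_2(M)$ that satisfies the same inequality.

Let $\zeta:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,6\ep]$ and to $0$ on $[7\ep,\infty)$. Put $v_x(z)=\zeta(d(x,z))\,\tilde u_x(z)$. Each $x\in M$ lies within distance $\frac\delta8$ of some $s\in S$. Then $\norm{\tilde u_x-u_s}_2\leq\frac12$ and $u_s$ is supported in $B(x,6\ep)$, so that
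$$
\tfrac12\leq\norm{v_x}_2\leq\norm{\tilde u_x}_2\leq\tfrac32 .
$$
It follows that $x\mapsto v_x$ is uniformly continuous, and so is $x\mapsto p_x=v_x^2/\norm{v_x}_2^2\in\ell_1(M)$. Each $p_x$ is a probability vector supported in $B(x,7\ep)$. Since $\ep$ was arbitrary, (i) holds.

\medskip
The last assertion is immediate from (ii).
\end{proof}

\begin{corollary}
\label{cr:no l1}
If $N$ is $\aleph_0$-rich and $M$ has property $(\ell_1)$, then $U(N)$ is not isomorphic to a complemented subspace of $U(M)$.
\end{corollary}

\begin{proof}
Otherwise $\QQ_{\aleph_0}$ has property $(\ell_1)$, by Proposition \ref{pr:complemented} and Theorem \ref{th:l1}. Let $p$ be a corresponding map for $\ep=\frac14$, and consider one of the cubes $Q_n$. For $a\in Q_n$, the vector $p_a$ is supported in that same cube. Put $b_i(a)=\sum_zp_a(z)z_i$. Then
$$
\frac1n\sum_{i=1}^na_ib_i(a)=\sum_zp_a(z)\big(1-2\rho(a,z)\big)\geq\frac12 .
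$$
So there is an index $i$ for which the average of $a_ib_i(a)$ over $a\in Q_n$ is at least $\frac12$. Let $a'$ be obtained from $a$ by changing the $i$-th sign. That average is also the average of $\frac12a_i(b_i(a)-b_i(a'))$. Hence $\norm{p_a-p_{a'}}_1\geq1$ for some $a$, whereas $\rho(a,a')=1/n$. As $n$ is arbitrary, $p$ is not uniformly continuous.
\end{proof}

\subsection{The Banach space case}
\label{sec:banach}

The finite-dimensional part of the classification is a routine consequence of Milutin's theorem, for which we claim no novelty. It is proved in the Appendix.

\begin{lemma}
\label{lm:finite}
For every $n\geq1$, the space $\RR^n$ has property $(\ell_1)$ and $U(\RR^n)\sim C([0,1],\ell_\infty)$.
\end{lemma}

\begin{theorem}
\label{th:banach}
Let $X$ and $Y$ be non-zero Banach spaces. Then $U(X)$ and $U(Y)$ are isomorphic if and only if $X$ and $Y$ are both finite-dimensional, or both infinite-dimensional and of the same density. The same holds for $U(B_X)$ and $U(B_Y)$.
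\end{theorem}

\begin{proof}
The condition is sufficient by Lemma \ref{lm:finite} and Corollary \ref{cr:subsets}. Conversely, suppose that $U(X)\sim U(Y)$. By Lemmas \ref{lm:rich}(b) and \ref{lm:finite} and Corollary \ref{cr:no l1}, it is impossible for exactly one of $X$, $Y$ to be finite-dimensional.

Suppose that $\kappa=\dens X>\dens Y$. Bump functions around the points of a separated set of size $\kappa$ span a copy of $c_0(\kappa)$ in $U(X)$. The evaluations at the points of a dense subset of $Y$ separate the elements of $U(Y)$. So $c_0(\kappa)$ is separated by a family of at most $\dens Y$ functionals. This cannot happen, because every element of $\ell_1(\kappa)$ has countable support.

As for balls, $U(B_X)\sim C[0,1]$ in finite dimension by Milutin's theorem. In infinite dimension $U(B_X)$ is non-separable, and it is isomorphic to $U(X)$ by Corollary \ref{cr:subsets}.
\end{proof}

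\section{Questions and discussion}
\label{sec:questions}

By Theorem \ref{th:l1} and Corollary \ref{cr:no l1}, $U(\ell_2)$ is not complemented in $U(Z)$ for any ultrametric space $Z$. So Milutin's reduction to dimension zero is not available for uniformly continuous functions. A reduction to dimension one is available.

\begin{example}
Let $M=K\times\QQ_{\aleph_0}$ and $E=U(\QQ_{\aleph_0})$ be as in the proof of Theorem \ref{th:main}. Let $G$ be the disjoint union of the countably many graphs $\Gamma_F$ associated with $M$ in the proof of Proposition \ref{pr:complemented}. Truncate their metrics at $1$, and place different graphs at distance $1$. Every ball of radius less than $\frac12$ in $G$ is then a metric tree.

The map $f\mapsto(f_F)_F$ embeds $U(M)$ into $U(G)$. By Proposition \ref{pr:cover}(b), the ultrafilter limit of the averages over fibres is a left inverse for it. Hence $c_0(E)\compl U(M)\compl U(G)\compl E$, and so $U(G)\sim U(\ell_2)$.
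\end{example}

Our classification is complete for Banach spaces, but not for general metric spaces. Among separable spaces, we have shown that containing the cubes is sufficient for $U(M)\sim U(\ell_2)$, and that failing property $(\ell_1)$ is necessary. We do not have an exact characterization.

\begin{question}
Is there a separable metric space $M$ without property $(\ell_1)$ such that $U(M)$ is not isomorphic to $U(\ell_2)$?
\end{question}

\noindent A natural candidate is a disjoint union of expander graphs, each rescaled to have diameter $1$.

Theorem \ref{th:l1} suggests that spaces with property $(\ell_1)$ should be compared with ultrametric models. The first case to decide is that of the Baire space with its usual ultrametric.

\begin{question}
Is $U(\NN^\NN)$ isomorphic to $U(\RR)$?
\end{question}

Finally, one may ask how far the analogy between $U(\ell_2)$ and $C[0,1]$ extends.

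\begin{question}
Is $U(\ell_2)$ primary? That is, if $U(\ell_2)=E_1\oplus E_2$, must one of the summands be isomorphic to $U(\ell_2)$?
\end{question}

\section*{Appendix}

For completeness we prove the finite-dimensional statement used in Section \ref{sec:banach}.

\begin{replemma}{\ref{lm:finite}}
For every $n\geq1$, the space $\RR^n$ has property $(\ell_1)$ and $U(\RR^n)\sim C([0,1],\ell_\infty)$.
\end{replemma}

\begin{proof}
Let $K=[-1,1]^n$ and $\theta(t)=\prod_i(1-\abs{t_i})_+$. The integer translates of $\theta$ add up to $1$, and at most $2^n$ of them are non-zero at any point. So the Lipschitz maps $p_x=\sum_{k\in\ZZ^n}\theta(x/s-k)\,e_{sk}$, for small $s>0$, witness property $(\ell_1)$.

Let $E=U(K\times\ZZ^n)=C(K,\ell_\infty)$, which is the injective tensor product of $C(K)$ and $\ell_\infty$. Milutin's theorem gives $C(K)\sim C[0,1]\sim c_0(C[0,1])$, and therefore $E\sim C([0,1],\ell_\infty)\sim c_0(E)$.

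Define $A:U(\RR^n)\to E$ and $B:E\to U(\RR^n)$ by
$$
Af(t,k)=f(k+t),\qquad Bg(x)=\sum_{k\,:\,x-k\in K}\theta(x-k)\,g(x-k,k).
$$
Then $BA=I$, so $U(\RR^n)\compl E$. In the other direction, let $P$ be the nearest point map onto $K$, and let $\chi:\RR^n\to[0,1]$ be a Lipschitz function equal to $1$ on $K$ and to $0$ outside $2K$. The operators
$$
A'g(x)=\sum_{k\in\ZZ^n}\chi(x-5k)\,g(P(x-5k),k),\qquad B'f(t,k)=f(5k+t)
$$
satisfy $B'A'=I$ on $E$. Thus $c_0(E)\sim E\compl U(\RR^n)\compl E$, and Pe\l czy\'nski's method gives $U(\RR^n)\sim E$.
\end{proof}

\end{document}
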